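\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{\mathcal{N}}

\title{Logarithmic Distances in Self-Similar Spatial Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study graph distances in the age-dependent random connection model in dimension $d\geq2$. This spatial version of preferential attachment contains, as a special case, continuum scale-free percolation with degree exponent $3$. Distances are known to be doubly logarithmic when $\gamma>\delta/(\delta+1)$, where $\gamma$ governs the degrees and $\delta$ governs the edge lengths. We show that when $\gamma<\delta/(\delta+1)$ the graph distance is of the order of the logarithm of the Euclidean distance, throughout the supercritical phase. For degree exponent $3$, and also for fast decay of the connection function, we prove that the ratio converges to a constant. The reason is that the model is a fixed point of a renormalisation transformation, so that it is supercritical at all levels at once. We show that passing from one level to the next takes a number of steps with finite mean. We also treat scale-free percolation on $\Z^d$ with degree exponent $3$. Its distances are logarithmic whenever the associated fixed point is supercritical, but can be almost linear otherwise.
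\end{abstract}


\section{Introduction and main results}

This paper determines the order of \emph{graph distances} in a family of spatial inhomogeneous random graphs, by viewing these graphs as \emph{fixed points of a renormalisation transformation}. Section~\ref{ss.bm} recalls the problem and earlier work. The model is defined in Section~\ref{ss.model} and its invariance properties are given in Section~\ref{ss.ren}. The theorems are stated in Section~\ref{ss.thm} and discussed in Section~\ref{ss.disc}. Section~\ref{ss.out} explains how the proofs are organised.


\subsection{Background and motivation}
\label{ss.bm}

\paragraph{Distances in spatial random graphs.}
In long-range percolation, two sites at Euclidean distance $r$ are adjacent with a probability of order $r^{-d\delta}$. Their graph distance is $(\log r)^{\Delta+o(1)}$ with $\Delta>1$ when $1<\delta<2$ \cite{Bi}, and at least linear when $\delta>2$ \cite{Be}. In the scale-invariant case $\delta=2$, with nearest-neighbour edges present, it is a power of $r$ \cite{DS,Ba}.

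Scale-free percolation \cite{DHH}, its continuum version \cite{DW} and geometric inhomogeneous random graphs \cite{BKL} add vertex weights, which produce degrees with a power-law exponent $\tau$. For $2<\tau<3$ distances are doubly logarithmic. For $\tau>3$ there are again a polylogarithmic and a linear regime \cite{DHH,DHW,DW,HH,LLPS}. These results exclude $\tau=3$.

\paragraph{Spatial preferential attachment.}
The \emph{age-dependent random connection model} \cite{GGLM} is the local limit of a simplified version of the spatial preferential attachment network of \cite{JM}. It has degree exponent $\tau=1+1/\gamma$ and a decay exponent $\delta$. Gracar, L\"uchtrath and M\"orters \cite{GLM} showed that its percolation threshold is zero for $\gamma>\delta/(\delta+1)$ and positive for $\gamma<\delta/(\delta+1)$. Gracar, Grauer and M\"orters \cite{GGM} showed that distances are doubly logarithmic in the first case and are larger in the second.

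As far as we know, the order of the distances in the second case has remained open. Comparison with long-range percolation gives at best a polylogarithmic upper bound. The general criterion for linear distances in \cite{L} does not apply, because at every scale there is a positive probability of seeing a macroscopic edge.

\paragraph{Fixed points.}
Avena, Garlaschelli, Hazra and den Hollander \cite{AGHH} study the renormalisation of non-spatial graphs in which groups of vertices are merged, two groups being adjacent when some pair of their members is. Their analysis rests on two facts. A group acts as a single vertex whose weight is a sum, and a product kernel together with a heavy-tailed weight law reproduces itself at every level. They do not consider geometry or distances. We carry both facts over to the spatial setting and use them to answer the question above for $d\geq2$.


\subsection{Model}
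\label{ss.model}

Fix $d\geq2$, $\gamma\in(0,1)$ and $\delta\in(1,\infty]$. Put $\rho_\delta(t)=1\wedge t^{-\delta}$ for $\delta<\infty$, and $\rho_\infty=1_{[0,1]}$. For $\delta=\infty$ we read $\delta/(\delta+1)$ as $1$. The \emph{profile} is a non-increasing function $\rho\colon[0,\infty)\to[0,1]$ such that, for some $c_0>0$,
\[
(\Box)\qquad c_0\,\rho_\delta\leq\rho\leq c_0^{-1}\rho_\delta .
\]
A point $a=(x_a,w_a)\in\R^d\times(0,\infty)$ has a \emph{position} $x_a$ and a \emph{weight} $w_a$. Define
\[
\nu(\dd x,\dd w)=\dd x\,\frac{\dd w}{w^2},\qquad
g(w,w')=(w\vee w')^{\gamma}(w\wedge w')^{1-\gamma},\qquad
\varphi(a,b)=\rho\bigg(\frac{|x_a-x_b|^d}{g(w_a,w_b)}\bigg),
\]
where $|\cdot|$ is the Euclidean norm. The graph $G=G_\beta$ has as vertex set a Poisson process with intensity $\beta\nu$ on $\R^d\times[1,\infty)$. Given the vertices, each pair $a,b$ is joined independently with probability $\varphi(a,b)$. This graph is locally finite.

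Up to a dilation of space, $G$ is the model of \cite{GGLM}, with $1/w_a$ the birth time of $a$. For $\gamma=\frac12$ the kernel $g$ is a product, and $G$ is a geometric inhomogeneous random graph with $\tau=3$. If, in addition, $\rho(t)=1-\exp(-t^{-\delta})$, then
\begin{equation}
\label{sfp}
\varphi(a,b)=1-\exp\big(-X_aX_b\,|x_a-x_b|^{-d\delta}\big),\qquad X_a=w_a^{\delta/2},
\end{equation}
which is continuum scale-free percolation.

Let $\beta_c<\infty$ be the infimum of those $\beta$ for which $G_\beta$ has an infinite component. For $\beta>\beta_c$ this component exists and is unique a.s.\ (see Appendix~\ref{App}). Let $o(x)$ be its vertex closest to $x\in\R^d$. Our object of interest is
\[
D(x)=\text{the graph distance in $G$ between $o(0)$ and $o(x)$}.
\]

We write $B(y,r)$ for a closed Euclidean ball, and say that a vertex lies in it when its position does. Constants $c,C\in(0,\infty)$ may depend on the parameters of the model and may change from line to line. The abbreviation w.h.p.\ means `with probability tending to $1$ as $|x|\to\infty$'.


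\subsection{Renormalisation}
\label{ss.ren}

Let $\hat G$ be defined like $G$, but on all of $\R^d\times(0,\infty)$. For $j\in\Z$, the \emph{level-$j$ graph} $G^{(j)}$ is the subgraph of $\hat G$ induced by the weights $\geq2^{jd}$, so that $G^{(0)}=G$. We write $\dist_j$ for the distance in $G^{(j)}$ and $\dist$ for the distance in $\hat G$. One renormalisation step keeps the heavy vertices $G^{(1)}$ and rescales them by $S^{-1}$, where
\[
S(x,w)=(2x,2^dw).
\]

\begin{lemma}{\bf [Invariance under rescaling]}
\label{leminv}
The law of $\hat G$ is invariant under isometries of $\R^d$ and under the maps $(x,w)\mapsto(rx,r^dw)$, $r>0$. The action of $S$ is mixing, and $S^{-j}G^{(j)}$ has the law of $G$ for all $j$. If $\gamma=\frac12$, then the law of $\hat G$ is also invariant under the inversion $(x,w)\mapsto(x/|x|^2,w/|x|^{2d})$.
\end{lemma}

For a finite non-empty set of points $A$, define
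\[
h_A(b)=1-\prod_{a\in A}\big(1-\varphi(a,b)\big),\qquad
\Gamma_A(w)=\Big(\sum_{a\in A}g(w_a,w)^\delta\Big)^{1/\delta},
\]
with $\Gamma_A(w)=\max_{a\in A}g(w_a,w)$ when $\delta=\infty$. Thus $h_A(b)$ is the probability that $b$ is adjacent to the aggregated vertex $A$.

\begin{lemma}{\bf [Invariance under aggregation]}
\label{lemagg}
If $r\leq|y-x_a|\leq R$ for all $a\in A$, then
\[
c\,\rho_\delta\big(R^d/\Gamma_A(w)\big)\leq h_A(y,w)\leq C\rho_\delta\big(r^d/\Gamma_A(w)\big),
\]
with $c,C$ depending on $c_0$ only.
\end{lemma}

In the case \eqref{sfp}, $\Gamma_A$ is the kernel of a single vertex with $X$-weight $\sum_{a\in A}X_a$. If also $\delta>2$, then the sum of the $X$-weights of $\hat G$ over a cube is stable with index $2/\delta$. In that case $\hat G$ is the spatial counterpart of the stable fixed point of \cite{AGHH}.


\subsection{Main theorems}
\label{ss.thm}

\paragraph{At the fixed point.}
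Our first theorem covers the whole supercritical phase.

\begin{theorem}{\bf [Logarithmic distances]}
\label{thm1}
Let $d\geq2$, $0<\gamma<\delta/(\delta+1)$ and $\beta>\beta_c$. Then there are $c,C\in(0,\infty)$ such that
\[
\lim_{|x|\to\infty}\PP\big(c\log|x|\leq D(x)\leq C\log|x|\big)=1 .
\]
The upper bound holds for all $\gamma\in(0,1)$.
\end{theorem}

\begin{theorem}{\bf [Law of large numbers]}
\label{thm2}
Let $d\geq2$ and $\beta>\beta_c$. Suppose that
\[
\textup{(i)}\quad\gamma=\tfrac12,\qquad\text{or}\qquad
\textup{(ii)}\quad\delta>2\ \text{ and }\ 0<\gamma<1-\tfrac1\delta .
\]
Then $D(x)/\log|x|$ converges in probability to a constant in $(0,\infty)$ as $|x|\to\infty$.
\end{theorem}

\paragraph{Away from the fixed point.}
In scale-free percolation on $\Z^d$ \cite{DHH}, the sites carry i.i.d.\ weights $W_z>0$. Given the weights, $y$ and $z$ are joined independently with probability $1-\exp(-\lambda W_yW_z|y-z|^{-\alpha})$. We consider the case $\tau=3$, in the form
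\[
(\blacksquare)\qquad \alpha>d,\qquad \PP(W_0>t)\sim A\,t^{-2d/\alpha},\quad t\to\infty,
\]
with $A\in(0,\infty)$. Let $\beta_c(\alpha)$ be the critical value of the model \eqref{sfp} with $\delta=\alpha/d$. Define $D(x)$ as before, for $x\in\Z^d$, with ties broken lexicographically.

\begin{theorem}{\bf [Scale-free percolation with degree exponent $3$]}
\label{thm3}
Let $d\geq2$, assume $(\blacksquare)$, and put $\beta=A\lambda^{d/\alpha}$.
\begin{itemize}
\item[\textup{(a)}] If $\beta>\beta_c(\alpha)$, then there is an infinite component, and $c\log|x|\leq D(x)\leq C\log|x|$ w.h.p.
\item[\textup{(b)}] If $\alpha>2d$, then for every $\varepsilon>0$ there is a $\beta_*=\beta_*(d,\alpha,\varepsilon)>0$ such that the following holds when $\beta<\beta_*$. For all large $|x|$, with probability at least $1-\varepsilon$, every path from $B(0,|x|/4)$ to $B(x,|x|/4)$ has at least $|x|^{1-\varepsilon}$ edges.
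\end{itemize}
\end{theorem}


\subsection{Discussion and open problems}
\label{ss.disc}

{\bf 1.}
Together with \cite{GGM}, Theorem~\ref{thm1} gives the order of the distances in the supercritical age-dependent random connection model for all $d\geq2$ and all $\gamma\neq\delta/(\delta+1)$. It is either $\log\log|x|$ or $\log|x|$. None of the three regimes of long-range percolation occurs, even for $\delta=\infty$ and $\gamma$ close to $0$. Nor does the order $\log n/\log\log n$, which is familiar from non-spatial graphs with $\tau=3$ \cite{BR}.

\medskip\noindent
{\bf 2.}
All levels have the same critical value, so each has an infinite component, and these components are nested. A short path climbs $\log_2|x|$ levels near $0$ and descends them near $x$. Uniqueness shows that each step of this ladder has finite length, but gives no bound on the tail of that length. The main work is to show that its mean is finite for \emph{every} $\beta>\beta_c$.

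\medskip\noindent
{\bf 3.}
Several tools come from earlier work. The scaling of the model is used in \cite{JM,GGLM}, and renormalisation by removal of light vertices goes back to \cite{SKB}. Gracar and Lees \cite{GL} use dyadic layers of weights to prove percolation in $d=1$ at high intensity. Section~\ref{ss.cross} adapts the dynamic renormalisation of Grimmett and Marstrand \cite{GM}. The lower bound in Theorem~\ref{thm1} uses the path decomposition of \cite{GLM}, and Theorem~\ref{thm3}(b) follows the scheme of \cite{Be}. The inversion in Lemma~\ref{leminv} expresses the known M\"obius invariance of Poisson horoballs; see e.g.\ \cite{DCELU}.

\medskip\noindent
{\bf 4.}
If $W_0\geq1$ and $\lambda$ is large, then the nearest-neighbour edges percolate, whatever the value of $A$. Hence, for $\alpha>2d$, both parts of Theorem~\ref{thm3} occur inside the supercritical phase. The tail constant $A$ alone can change distances from almost linear to logarithmic.

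\medskip\noindent
{\bf 5.}
We do not treat $d=1$, because our construction needs paths that cross in a plane. We also leave open the lower bound at $\gamma=\delta/(\delta+1)$, and the existence of the limit outside the cases of Theorem~\ref{thm2}. For the lattice model with $\alpha>2d$, it would be interesting to know whether distances grow polynomially for all $\beta<\beta_c(\alpha)$.


\subsection{Outline of the remainder}
\label{ss.out}

The ladder is built in Section~\ref{s.ladder}. The invariance lemmas and the theorems are proved in Section~\ref{s.proofs}. Appendix~\ref{App} lists the standard facts that we use.


\section{Construction of the ladder}
\label{s.ladder}

Section~\ref{ss.esc} shows that a heavy vertex reaches another heavy vertex in any prescribed direction. Section~\ref{ss.cross} turns this into crossings of long rectangles by short edges. Section~\ref{ss.iter} links crossings at successive levels. Throughout this section $\gamma\in(0,1)$ is arbitrary.


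\subsection{Escape from a ball}
\label{ss.esc}

The first lemma says that a set with many neighbours outside a ball has many heavy neighbours just outside it.

\begin{lemma}
\label{lemshell}
For all $r,m\geq1$ and all finite non-empty $A\subset B(0,r)\times[1,\infty)$,
\[
\int_{r<|y|\leq\frac{21}{20}r,\ w\geq m}h_A\,\dd\nu\ \geq\ \frac cm\,
\min\Big\{r^d,\int_{|y|>r,\ w\geq1}h_A\,\dd\nu\Big\}.
\]
\end{lemma}

\begin{proof}
Since $h_A(y,w)$ is non-decreasing in $w$, the substitution $w\mapsto mw$ reduces the claim to $m=1$. Write $I$ for the left-hand side. Outside $B(0,r)$, the function $h_A(\cdot,w)$ is non-increasing along rays from the origin. Hence the region $r<|y|\leq5r$ contributes at most $CI$ to the integral on the right.

Let $Z,V$ be independent, with $\PP(Z\geq t)=\rho_\delta(t)$ and $\PP(V\geq t)=1\wedge t^{-1}$. Put $Y=Z\Gamma_A(V)$ and $u=(4r)^d$. For $a\in A$ we have $|y-x_a|\leq4r$ in the shell, and $|y-x_a|\geq\frac45|y|$ when $|y|>5r$. Lemma~\ref{lemagg} therefore gives
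\[
I\geq c\,u\,\PP(Y\geq u),\qquad
\int_{|y|>5r,\ w\geq1}h_A\,\dd\nu\leq C\int_u^\infty\PP(Y\geq t)\,\dd t\leq C\,\EE[Y;Y>u].
\]
If $u\leq\Gamma_A(1)$, then $I\geq cu$ and we are done. Otherwise, let $v>1$ solve $\Gamma_A(v)=u$. With $p=\gamma\vee(1-\gamma)<1$ we have $\Gamma_A(sv)\leq s^pu$ for $s\geq1$.

Conditional on $V>v$, we have $Y>u$, and $V/v$ has the law of $V$. Conditional on a value $V\leq v$ and on $Y>u$, the ratio $Y/u$ has the law of $Z$ (this case is void for $\delta=\infty$). Since $\EE[Z]$ and $\EE[V^p]$ are finite, it follows that
\[
\EE[Y;Y>u]\leq\EE[Z]\,\EE[V^p]\,u\,\PP(Y>u)\leq CI .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lemseed}
Let $\beta_0>\beta_c$ and $\varepsilon\in(0,1)$. There are $m,n,k\geq1$ such that the following holds whenever $|z|\leq n/4$ and $|y|=n$. If the vertex $(z,m)$ is added to $G_{\beta_0}$, then with probability at least $1-\varepsilon$ it is joined to a vertex of $B(y,n/4)\times[m,\infty)$ by a path inside $B(0,2n)$ with at most $k$ edges.
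\end{lemma}

\begin{proof}
Cover the shell $\{1<|y|\leq\frac{21}{20}\}$ by $N$ balls of radius $\frac1{10}$ centred on the unit sphere. Add the vertex $(0,m)$, and let $E$ be the event that its component is infinite. This vertex is adjacent to each vertex in $B(0,m^{\gamma/d})$ with probability at least $\rho(1)>0$. Hence $\PP(E)\to1$ as $m\to\infty$. Fix $m$ such that $\PP(E^{\mathrm c})<(\varepsilon/2)^N$.

Let $\mathcal F_r$ be generated by the subgraph induced on $B(0,r)$. Let $A_r$ be the component of $(0,m)$ in this subgraph, and put $H_r=\int_{|y|>r,\,w\geq1}h_{A_r}\dd\nu$. Given $\mathcal F_r$, the neighbours of $A_r$ outside $B(0,r)$ form a Poisson process with intensity $\beta_0h_{A_r}\nu$. If there are none, then $E$ fails. Hence
\[
\ee^{-\beta_0H_r}\leq\PP(E^{\mathrm c}\mid\mathcal F_r)\longrightarrow1_{E^{\mathrm c}}\quad\text{in probability},
\]
by martingale convergence. Thus $H_r\to\infty$ in probability on $E$. By Lemma~\ref{lemshell}, there is an $r_0\geq1$ such that, for $r\geq r_0$, the set $A_r$ has a neighbour of weight $\geq m$ in $\{r<|y|\leq\frac{21}{20}r\}$, except with probability at most $(\varepsilon/2)^N$.

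For $|y'|=r$, let $F(y')$ be the event that $(0,m)$ is \emph{not} joined inside $B(0,\frac{21}{20}r)$ to a vertex of $B(y',r/10)\times[m,\infty)$. These events are decreasing, and their probability depends on $r$ only. The Harris inequality gives $\PP(F(y'))^N\leq(\varepsilon/2)^N$ for $r\geq r_0$.

Put $n=2r_0$, and take a finite subset of $\{\frac34n\leq|y'|\leq\frac54n\}$ that is $\frac n{20}$-dense in this annulus. Choose $k$ so large that, for each $y'$ in this subset, the connection above can be made with at most $k$ edges with probability at least $1-\varepsilon$. Given $z$ and $y$, pick $y'$ within distance $\frac n{20}$ of $y-z$ and translate by $z$.
\end{proof}


\subsection{Crossings}
\label{ss.cross}

Let $\Pi=\R^2\times\{0\}^{d-2}$. The \emph{trace} of a path is the orthogonal projection on $\Pi$ of the polygonal line through its positions. A \emph{$K$-crossing} of the rectangle $[0,\ell]\times[0,h]\subset\Pi$ is a path in $G$ such that:
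\begin{itemize}
\item it has at most $K\ell^2$ edges, each of length at most $K$;
\item its vertices lie within distance $K$ of $\Pi$;
\item its trace stays in $\R\times[0,h]$ and joins $\{x_1\leq0\}$ to $\{x_1\geq\ell\}$.
\end{itemize}
The definition carries over to translated and rotated rectangles.

\begin{lemma}
\label{lemcross}
Let $\beta>\beta_c$. There is a $K\geq4$ such that, for all $\ell\geq h\geq K$, a $K$-crossing exists in $G_\beta$ with probability at least $1-K\ell\,\ee^{-h/K}$.
\end{lemma}

\begin{proof}
Choose $\beta_0>\beta_c$ and $\beta_1\in(0,\beta_0]$ with $\beta_0+49\beta_1\leq\beta$. Define $\varepsilon$ by $\varepsilon^{\beta_1/\beta_0}=\frac1{16}$, and take $m,n,k$ from Lemma~\ref{lemseed}. In this proof we delete all edges longer than $4n$, and modify $\varphi$ and $h_A$ accordingly. This does not affect Lemma~\ref{lemseed}.

Let $\mathcal R$ be the set of sites $v\in\Z^2\subset\Pi$ with $-4\leq v_1\leq\lceil\ell/n\rceil+1$ and $3\leq v_2\leq\lfloor h/n\rfloor-3$. Put
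\[
U_v=B(nv,3n)\times[1,\infty),\qquad T_v=B(nv,n/4)\times[m,\infty).
\]
Take independent Poisson processes: $P$ with intensity $\beta_0\nu$ on $\R^d\times[1,\infty)$, and $P_v$ with intensity $\beta_1\nu$ on $U_v$ for $v\in\mathcal R$. Each point lies in at most $49$ of the sets $U_v$. The graph on the union of these processes can therefore be embedded in $G_\beta$.

\medskip\noindent
$\bullet$ \underline{Exploration.}
We grow a finite set $A$ of discovered vertices. Initially, $A$ consists of auxiliary vertices $(nv,m)$, one for each site $v$ in the left column of $\mathcal R$, and these sites are declared open. As long as some undeclared site $v\in\mathcal R$ has an open nearest neighbour, we \emph{test} the first such site in a fixed order.

The test has $k$ rounds. In each round we add to $A$ all undiscovered points of $(P\cap U_v)\cup P_v$ that are adjacent to $A$. At the end, $v$ is declared open if $A$ meets $T_v$, and closed otherwise. Each test increases the largest graph distance from a vertex of $A$ to the set of auxiliary vertices by at most $k$.

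\medskip\noindent
$\bullet$ \underline{Given the past, a test fails with probability at most $\frac1{16}$.}
Apply the marking theorem after each round. By induction, given the past, the undiscovered points of $P$ form a Poisson process with intensity
\[
\beta_0\prod_{a\in A(b)}\big(1-\varphi(a,b)\big)\,\nu(\dd b),
\]
where $A(b)\subset A$ consists of the vertices whose adjacency to a point at $b$ has been examined. Unexamined edges keep their original law. Consequently, just before $v$ is tested:
\begin{itemize}
\item[--] the undiscovered points of $P\cap U_v$ with no neighbour in $A$ form a Poisson process $H$ with intensity $\beta_0(1-h_A)\nu$ on $U_v$;
\item[--] the points of $P_v$ with a neighbour in $A$ form an independent Poisson process with intensity $\beta_1h_A\nu$ on $U_v$;
\item[--] no edge between these points has been examined.
\end{itemize}
Call a point $b$ \emph{useful} if $b\in T_v$, or if $b$ is joined to a vertex of $T_v$ by a path with at most $k-1$ edges whose other vertices are in $H$. Let $q(b)$ be the probability of this event given the graph on $H$, and put $Y=\int_{U_v}q\,h_A\,\dd\nu$. The test succeeds if some useful point of $P_v$ is adjacent to $A$. So it fails with probability at most $\EE[\ee^{-\beta_1Y}]$, where the expectation is over the graph on $H$.

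For comparison, keep $A$ fixed and sample a fresh Poisson process with intensity $\beta_0\nu$ on $U_v$, with fresh edges. It splits into a copy of $H$ and an independent process of neighbours of $A$, with intensity $\beta_0h_A\nu$. The set $A$ contains a vertex of $T_u$ for a neighbour $u$ of $v$. By Lemma~\ref{lemseed} and monotonicity in the weight, with probability at least $1-\varepsilon$ this vertex is joined to $T_v$ through the fresh points in at most $k$ steps. On such a path, the last vertex that is adjacent to $A$ is useful. Hence $\EE[\ee^{-\beta_0Y}]\leq\varepsilon$, and Jensen's inequality gives
\[
\EE[\ee^{-\beta_1Y}]\leq\varepsilon^{\beta_1/\beta_0}=\tfrac1{16}.
\]

\noindent
$\bullet$ \underline{Conclusion.}
Say that $\mathcal R$ has $\ell'$ columns and $h'$ rows. If no site in the right column becomes open, then, by planar duality, a path of closed sites joins the bottom row to the top row, with diagonal steps allowed. Any $h'$ given sites are all tested and closed with probability at most $16^{-h'}$. So this event has probability at most $\ell'8^{h'}16^{-h'}=\ell'2^{-h'}$.

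Otherwise, take a shortest path in $A$ from the auxiliary vertices to $T_v$, for an open site $v$ in the right column, and remove its first vertex. What remains has at most $k\ell'h'$ edges and lies in $\bigcup_{u\in\mathcal R}U_u$. It starts in $\{x_1\leq0\}$ and ends in $\{x_1\geq\ell\}$. The claim follows by taking $K$ large in terms of $n$ and $k$.
\end{proof}


\subsection{Iteration over the levels}
\label{ss.iter}

Fix $\beta>\beta'>\beta_c$. Label each vertex of $\hat G$ independently as \emph{main} with probability $\beta'/\beta$, and as \emph{spare} otherwise. The statements about $S$ in Lemma~\ref{leminv} hold for the labelled graph too. Any object defined at level $0$ has a version at level $j$, obtained by applying the definition to $S^{-j}\hat G$ and mapping the result back with $S^j$.

\begin{lemma}{\bf [Ladder]}
\label{lemladder}
A vertex $a_0$ in the infinite component of $G^{(0)}$ can be selected in such a way that its level-$j$ versions $a_j$ satisfy $\EE[\dist_j(a_j,a_{j+1})]<\infty$.
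\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{lemcross} at intensity $\beta'$. Let $t_0$ be an integer with $2^{t_0/2-2}\geq K$. For integer $t\geq t_0$, put $N=\lceil2^{t/2}\rceil$. Cut the square $[0,2^t]^2\subset\Pi$ into $2N$ horizontal strips of equal width, and keep every second strip, starting from the lowest. Do the same with vertical strips. The width of the strips is at least $2^{t/2-2}$.

The \emph{net} $\cN_{0,t}$ consists of one $K$-crossing by main vertices for each of the $2N$ kept strips, selected by a fixed rule. By Lemma~\ref{lemcross}, it exists except with probability $C\exp(-c2^{t/2})$. Let $\cN_{j,t}$ be its level-$j$ version.

Call two paths \emph{linked} if some spare vertex of $G^{(0)}$ is adjacent to both. Let $E_t$ be the event that:
\begin{itemize}
\item[(1)] the nets $\cN_{0,t}$, $\cN_{0,t+1}$ and $\cN_{1,t}$ exist;
\item[(2)] any two paths of $\cN_{0,t}$ are joined by a chain of linked paths of $\cN_{0,t}$;
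\item[(3)] each of $\cN_{0,t+1}$ and $\cN_{1,t}$ has a path that is linked to a path of $\cN_{0,t}$.
\end{itemize}

Condition on the graph of the main vertices, and suppose that (1) holds. If the traces of two paths from these nets meet at $z\in\Pi$, then each of the two paths has a vertex in $B(z,4K)$. A spare vertex in $B(z,1)$ with weight at least $(5K)^{d/\gamma}$ is adjacent to both of these vertices with probability at least $\rho(1)^2$. So the paths are linked through $B(z,1)$ with probability at least some $q>0$, which does not depend on $t$. These events are independent for meeting points more than distance $2$ apart.

The trace of each horizontal path of $\cN_{0,t}$ meets the trace of each vertical path. The discarded strips separate these $N^2$ meeting points. Except with probability $2N^2(1-q^2)^N$, any two parallel paths are therefore linked to a common transversal path, which implies (2). The nets $\cN_{0,t+1}$ and $\cN_{1,t}$ both cross the square $[0,2^{t+1}]^2$. In either of them, the trace of the lowest horizontal path meets the traces of all $N$ vertical paths of $\cN_{0,t}$. So (3) fails with probability at most $2(1-q)^N$. Altogether,
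\[
\PP(E_t^{\mathrm c})\leq C\exp(-c2^{t/2}).
\]

Let $\sigma_0$ be the smallest $t\geq t_0$ such that $E_s$ holds for all $s\geq t$, and let $\sigma_1$ be its level-$1$ version. Then $\EE[8^{\sigma_0}]=\EE[8^{\sigma_1}]<\infty$. Let $a_0$ be the first vertex of the lowest horizontal path of $\cN_{0,\sigma_0}$.

The net $\cN_{0,s}$ has at most $2NK4^s\leq C8^s$ edges. By (2) and (3), for $t\geq\sigma_0$ every vertex of $\cN_{0,t}$ is within $\dist_0$-distance $C8^t$ of $a_0$. In particular, $a_0$ lies in the infinite component of $G^{(0)}$. In the same way, for $t\geq\sigma_1$ every vertex of $\cN_{1,t}$ is within $\dist_1$-distance $C8^t$ of $a_1$. Using (3) at $t=\sigma_0\vee\sigma_1$, we obtain
\[
\dist_0(a_0,a_1)\leq C\,(8^{\sigma_0}+8^{\sigma_1}).
\]
This has finite mean, and the law of $\dist_j(a_j,a_{j+1})$ does not depend on $j$.
\end{proof}


\section{Proof of the invariance lemmas and the main theorems}
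\label{s.proofs}

Lemmas~\ref{leminv}--\ref{lemagg} are proved in Section~\ref{ss.pinv}, and Theorems~\ref{thm1}--\ref{thm3} in Sections~\ref{ss.p1}--\ref{ss.p3}.


\subsection{Proof of the invariance lemmas}
\label{ss.pinv}

\begin{proof}[Proof of Lemma~\ref{leminv}]
Isometries and the maps $(x,w)\mapsto(rx,r^dw)$ preserve $\nu$. They preserve $\varphi$ because $g$ is homogeneous of degree one. The inversion multiplies $\dd x$ by $|x|^{-2d}$ and $w^{-2}\dd w$ by $|x|^{2d}$. It divides both $|x_a-x_b|^d$ and $\sqrt{w_aw_b}$ by $|x_a|^d|x_b|^d$. So it preserves $\nu$, and also $\varphi$ when $\gamma=\frac12$.

Events that depend only on the vertices with weights in a compact subset of $(0,\infty)$, and on the edges between them, generate the $\sigma$-algebra. Two such events become independent once a high power of $S$ is applied to one of them. Hence $S$ is mixing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemagg}]
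For $p_a\in[0,1]$ and $u\geq0$,
\[
(1-\ee^{-1})\Big(1\wedge\sum_ap_a\Big)\leq1-\prod_a(1-p_a)\leq1\wedge\sum_ap_a,
\]
and
\[
1\wedge\sum_{a\in A}\rho_\delta\big(u/g(w_a,w)\big)=\rho_\delta\big(u/\Gamma_A(w)\big).
\]
Combine these with $(\Box)$.
\end{proof}


\subsection{Proof of the logarithmic bounds}
\label{ss.p1}

By Lemmas~\ref{leminv} and~\ref{lemladder} and the subadditive ergodic theorem, there is a $\mu\in[0,\infty)$ such that
\begin{equation}
\label{mu}
\lim_{n\to\infty}\frac1n\dist(a_0,a_n)=\mu\qquad\text{a.s.\ and in }L^1 .
\end{equation}
Theorem~\ref{thm1} follows from the next two lemmas.

\begin{lemma}
\label{lemup}
For all $\gamma\in(0,1)$ and $\varepsilon>0$, $D(x)\leq(2\mu+\varepsilon)\log_2|x|$ w.h.p.
\end{lemma}

\begin{proof}
As $s\to\infty$, the integrable random variables $\dist_{-s}(a_0,a_N)$ decrease to $\dist(a_0,a_N)$. Given $\eta>0$, we can therefore choose $N$ and $s$ such that $\EE[\dist_{-s}(a_0,a_N)]\leq(\mu+\eta)N$. For $i\geq0$,
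\[
\dist_0(a_{s+iN},a_{s+(i+1)N})\leq\dist_{iN}(a_{s+iN},a_{s+(i+1)N}).
\]
The right-hand sides form a stationary ergodic sequence with mean at most $(\mu+\eta)N$. In going from $a_0$ to $a_n$, at most $s+N$ single steps are not covered by these blocks, and each has the same finite mean. Hence $\dist_0(a_0,a_n)\leq(\mu+2\eta)n$ with probability tending to $1$ as $n\to\infty$.

Let $a_j^x$ be the ladder constructed with $x$ as origin, and let $n=\lceil\log_2|x|\rceil$. Then
\[
D(x)\leq\dist_0(o(0),a_0)+\dist_0(a_0,a_n)+\dist_n(a_n,a_n^x)+\dist_0(a_n^x,a_0^x)+\dist_0(a_0^x,o(x)).
\]
The first and the last term have the same law, and are finite by uniqueness of the infinite component. The vertices $S^{-n}a_n$ and $S^{-n}a_n^x$ have tight positions, and both lie in the infinite component of $S^{-n}G^{(n)}$, which is a copy of $G$. A ball contains only finitely many vertices of this component, so the middle term is tight too. The two remaining terms were estimated above.
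\end{proof}

\begin{lemma}
\label{lemlow}
If $\gamma<\delta/(\delta+1)$, then $D(x)\geq c\log|x|$ w.h.p.
\end{lemma}

\begin{proof}
If $\delta=\infty$, then replace it by a finite value with $\gamma<\delta/(\delta+1)$. By $(\Box)$, $G$ is a subgraph of the graph $\bar G$ on the same vertices with connection function
\[
\bar\varphi(a,b)=1\wedge c_0^{-1}\big(g(w_a,w_b)/|x_a-x_b|^d\big)^\delta .
\]
Note that $\int\bar\varphi(a,b)\,\dd x_b\leq Cg(w_a,w_b)$. On a geodesic of $\bar G$, non-consecutive vertices satisfy $\bar\varphi<1$.

\medskip\noindent
$\bullet$ \underline{Removing a light vertex.}
We claim that
\begin{equation}
\label{two}
\int_{w_e\leq w_a\wedge w_b}\bar\varphi(a,e)\,\bar\varphi(e,b)\,\nu(\dd e)\leq C\bar\varphi(a,b)
\qquad\text{if }\bar\varphi(a,b)<1 .
\end{equation}
Assume that $w_a\geq w_b$, and put $u=|x_a-x_b|^d$. One of the two edges has length at least $\frac12|x_a-x_b|$. Bound the corresponding factor, and integrate the other over $x_e$. This shows that the left-hand side is at most
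\[
Cu^{-\delta}\big(w_a^{\gamma\delta}w_b^\gamma+w_a^\gamma w_b^{\gamma\delta}\big)\int_0^{w_b}w^{(1-\gamma)(1+\delta)-2}\,\dd w
\leq Cu^{-\delta}w_a^{\gamma\delta}w_b^{(1-\gamma)\delta},
\]
where we use that $(1-\gamma)(1+\delta)>1$. This proves \eqref{two}.

\medskip\noindent
$\bullet$ \underline{Reduction to increasing weights.}
Put $\Lambda_M=B(0,M)\times[1,M]$, and let $\Lambda_M^x$ be its translate by $x$. Suppose that $|x|$ is large and that a geodesic of $\bar G$ with at most $k$ edges joins $\Lambda_M$ to $\Lambda_M^x$. Its heaviest vertex is at Euclidean distance at least $|x|/3$ from one of its ends. By symmetry, it suffices to bound the expected number of geodesics $b_0,\dots,b_l$ such that $l\leq k$, $b_0\in\Lambda_M$, $b_l$ is the heaviest vertex, and $|x_{b_l}-x_{b_0}|\geq|x|/3$.

Push the vertices on a stack, in order. Before pushing $b_i$, repeatedly delete the top element as long as it is lighter than both $b_i$ and the element below it. The vertex $b_0$ is never deleted. There are at most $4^l$ possible patterns of deletions. The final stack has no interior local minimum of the weight and ends with the heaviest vertex, so its weights increase.

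For each pattern, apply the Mecke formula and integrate out the deleted vertices in the order of deletion, using \eqref{two}. The expected number is then at most $C^k\max_{1\leq i\leq k}I_i$, where $I_i$ is the $\nu^{\otimes(i+1)}$-integral of $\prod_{j=1}^i\bar\varphi(e_{j-1},e_j)$ over the sequences with increasing weights, $e_0\in\Lambda_M$ and $|x_{e_i}-x_{e_0}|\geq|x|/3$.

\medskip\noindent
$\bullet$ \underline{Increasing weights.}
Fix $0<s<(\delta-1)\wedge(1-\gamma)$. For $w_a\leq w_b$,
\[
\int\bar\varphi(a,b)\,|x_a-x_b|^{ds}\,\dd x_b\leq Cg(w_a,w_b)^{1+s}\leq Cg(w_a,w_b)\,w_b^s .
\]
Some step has length at least $|x|/(3k)$. Integrating over the positions, we get
\[
I_i\leq C_M\,k\,C^i\Big(\frac{3k}{|x|}\Big)^{ds}\sup_{1\leq w_0\leq M}\int_{w_0<\dots<w_i}w_i^s\prod_{j=1}^i\Big(\frac{w_{j-1}}{w_j}\Big)^{1-\gamma}\frac{\dd w_j}{w_j}.
\]
The last integral equals $w_0^s(1-\gamma-s)^{-i}$. Hence $\Lambda_M$ and $\Lambda_M^x$ are joined by at most $k$ edges with probability at most $C_MC^k|x|^{-ds}$, where $C$ does not depend on $M$. This tends to zero for $k=\lfloor c\log|x|\rfloor$ with $c$ small. Finally, $\PP(o(0)\in\Lambda_M)\to1$ as $M\to\infty$.
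\end{proof}


\subsection{Proof of the law of large numbers}
\label{ss.p2}

We need two facts about the graph $\hat G$.

\begin{lemma}
\label{lemhat}
\textup{(a)} If $\beta>\beta_c$, then $\hat G$ is connected a.s.\\
\textup{(b)} In case \textup{(ii)} of Theorem~\ref{thm2}, for every $L<\infty$, a.s.\ only finitely many vertices of $\hat G$ in $B(0,2)$ are incident to an edge of length at least $1/L$.
\end{lemma}

\begin{proof}
(a) By uniqueness, the infinite components of the graphs $G^{(j)}$ are nested. Add a vertex $(0,w)$. For $2^{jd}\leq w$, it is adjacent with probability at least $\rho(1)$ to each vertex of $G^{(j)}$ within distance $w^{\gamma/d}2^{j(1-\gamma)}$. The ratio of this radius to $2^j$ diverges as $j\to-\infty$. By Lemma~\ref{leminv}, the number of such vertices in the infinite component of $G^{(j)}$ diverges in probability. So $(0,w)$ is a.s.\ adjacent to one of the nested components. Now apply the Mecke formula.

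(b) We may assume that $\delta<\infty$. Only finitely many vertices in $B(0,2)$ have weight above $1$, so we consider the others. The expected number of their edges of length at least $1/L$ to vertices of weight at most $1$ is bounded by
\[
C\int_0^1\dd w\,w^{\gamma\delta-2}\int_0^w\dd v\,v^{(1-\gamma)\delta-2}<\infty,
\]
because $(1-\gamma)\delta>1$ and $\delta>2$. Given the vertices, the expected number of such edges to vertices of weight above $1$ is at most
\[
C\sum_{a\colon|x_a|\leq2,\ w_a\leq1}w_a^{(1-\gamma)\delta}\ \sum_{b\colon w_b>1}w_b^{\gamma\delta}(1+|x_b|)^{-d\delta}.
\]
A Poisson sum $\sum_af(a)$ is finite a.s.\ when $\int(1\wedge f)\,\dd\nu<\infty$. This holds for the first sum because $(1-\gamma)\delta>1$. For the second sum the integral is at most $C\int_1^\infty w^{\gamma-2}\dd w<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In both cases $\gamma<\delta/(\delta+1)$, so $\mu>0$ by Lemmas~\ref{lemup}--\ref{lemlow}. We show that $D(x)/\log_2|x|\to2\mu$ in probability. Only the lower bound remains. Fix $\eta\in(0,1\wedge\mu)$.

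\medskip\noindent
$\bullet$ \underline{Case (i).}
Put $J(a,b)=|x_a-x_b|^d/\sqrt{w_aw_b}$. All the maps in Lemma~\ref{leminv} preserve $J$, and the group they generate acts transitively on pairs with a given value $J>0$. Indeed, an inversion centred at a suitable point between $x_a$ and $x_b$ makes the two weights equal. A dilation then makes them equal to $1$, after which $J$ determines the pair up to an isometry.

Consequently, when $a$ and $b$ are added to $\hat G$, the probability that they are within graph distance $k$ is a function $f_k(J(a,b))$. This function is non-increasing, as is seen by varying $w_a$.

Let $\Lambda=B(0,1)\times[1,2]$ and $k=(\mu-\eta)n$. By Lemma~\ref{lemhat}(a), the largest distance from $a_0$ to a vertex in $\Lambda$ is finite. It has the same law as the largest distance from $a_n$ to a vertex in $S^n\Lambda$. By \eqref{mu}, the number of pairs of vertices in $\Lambda\times S^n\Lambda$ within distance $k$ therefore tends to zero in probability. It has a bounded second moment, so its mean tends to zero as well. All pairs in $\Lambda\times S^n\Lambda$ have $J\leq2^{d+nd/2}$. The Mecke formula thus gives
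\[
\lim_{n\to\infty}f_{(\mu-\eta)n}\big(2^{d+nd/2}\big)=0 .
\]

Now fix $M$. For large $|x|$, all pairs in $\Lambda_M\times\Lambda_M^x$ have $J\geq(|x|/2)^d/M$. This is at least $2^{d+nd/2}$ for $n=\lfloor2\log_2|x|-C_M\rfloor$, with $C_M$ a suitable constant. By the Mecke formula again, w.h.p.\ no such pair of vertices is within distance $(\mu-\eta)n$ in $\hat G$, and hence none is in $G$. Let $M\to\infty$ and $\eta\downarrow0$.

\medskip\noindent
$\bullet$ \underline{Case (ii).}
Put $n=\lfloor\log_2|x|\rfloor-2$ and $\mathcal J=\{j\in\Z\colon(1-\eta)n\leq j<n\}$. Let $b_0,\dots,b_{D(x)}$ be a geodesic of $G$ from $o(0)$ to $o(x)$, and let $i_j$ be the first index at which it is outside $B(0,2^j)$. W.h.p., $D(x)\leq Cn$, the geodesic starts in $B(0,2^{(1-\eta)n})$, and it ends outside $B(0,2^n)$.

On this event, at least half of the $j\in\mathcal J$ satisfy $i_{j+1}-i_j+1\leq L$, where $L=3C/\eta+1$. For such a $j$, the stretch from $b_{i_j-1}$ to $b_{i_{j+1}}$ covers a Euclidean distance of at least $2^j$. It therefore contains an edge of length at least $2^j/L$ that starts at a vertex $b_i\in B(0,2^{j+1})$ with $i<i_n$.

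Let $\zeta_j$ be the maximum of $\dist(b,a_j)$ over the vertices $b\in B(0,2^{j+1})$ that are incident to an edge of length at least $2^j/L$. By Lemmas~\ref{leminv} and~\ref{lemhat}, $\zeta_j$ is finite and its law does not depend on $j$. By Markov's inequality, w.h.p.\ more than half of the $j\in\mathcal J$ have $\zeta_j\leq\sqrt n$. So some $j\in\mathcal J$ has both properties, and the corresponding index $i$ satisfies
\[
i\geq\dist(b_0,b_i)\geq\dist(a_0,a_j)-\dist(a_0,o(0))-\sqrt n\geq(\mu-\eta)(1-\eta)n
\]
w.h.p., by \eqref{mu}.

Thus the geodesic makes at least this many steps before it first leaves $B(0,2^n)$. The same holds for the reversed geodesic and $B(x,2^n)$. The two balls are disjoint, so $D(x)\geq2(\mu-\eta)(1-\eta)n$ w.h.p. Let $\eta\downarrow0$.
\end{proof}


\subsection{Proof of the lattice theorem}
\label{ss.p3}

Put $\delta=\alpha/d$ and $V_z=\sqrt\lambda\,W_z$, so that $\PP(V_0>t)\sim\beta t^{-2/\delta}$.

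\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(a)}]
The weights $V_z^{2/\delta}$ are stochastically dominated by a constant multiple of a random variable with density $w^{-2}$ on $[1,\infty)$. Since $g\geq1$ for weights $\geq1$, the spatial estimates in Lemma~\ref{lemlow} remain valid with sums over $\Z^d$ in place of integrals. The same proof, with $\gamma=\frac12$, gives the lower bound.

For the upper bound we aggregate a high level of the fixed point. Let $\rho(t)=1-\exp(-t^{-\delta})$. Choose $\beta'$, $\kappa>1$ and $\varepsilon>0$ such that
\[
(1-\varepsilon)\beta'>\beta_c(\alpha),\qquad\kappa^{2/\delta}\beta'<\beta .
\]
The profile $\rho\wedge(1-\varepsilon)$ satisfies $(\Box)$ and is at least $(1-\varepsilon)\rho$. By the comparison of site and bond percolation, its critical value is at most $\beta_c(\alpha)/(1-\varepsilon)<\beta'$.

Take $G^{(j)}$ with this profile and intensity $\beta'$. For each $z\in\Z^d$, merge the vertices in the unit cube $Q_z$ centred at $z$, and put $\bar X_z=\sum_{a\in Q_z}X_a$ with $X_a$ as in \eqref{sfp}. Given the vertices, the aggregated edges are independent. For large $j$, the edge $\{y,z\}$ is absent with probability
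\[
\exp\bigg(-\sum_{a\in Q_y,\ b\in Q_z}\frac{X_aX_b}{|x_a-x_b|^\alpha}\wedge\log\frac1\varepsilon\bigg)
\geq\exp\bigg(-\frac{\kappa^2\bar X_y\bar X_z}{|y-z|^\alpha}\bigg).
\]
Indeed, when $|y-z|$ exceeds a constant depending on $\kappa$, use the first term in the minimum. Otherwise use the second term, together with $X_aX_b\geq2^{j\alpha}$.

The number $N$ of vertices in $Q_0$ is Poisson with mean $\beta'2^{-jd}$. If $\bar X_0>t$, then some summand exceeds $t/N$. Hence
\[
\PP(\bar X_0>t)\leq\EE[N^{1+2/\delta}]\,2^{jd}\,t^{-2/\delta}=(1+o(1))\,\beta'\,t^{-2/\delta},\qquad j\to\infty,
\]
uniformly in $t>0$. Moreover, $\bar X_0$ is either $0$ or at least $2^{j\alpha/2}$. For large $j$, therefore, $\kappa\bar X_0$ is stochastically dominated by $V_0$.

Fix such a $j$. There is then a translation-invariant coupling in which the aggregated graph is a subgraph of the lattice graph. The infinite component of $G^{(j)}$ is mapped into the unique infinite component of the lattice graph, and this map does not increase distances. So $D(x)$ is at most its counterpart in $G^{(j)}$, plus two finite end terms whose laws do not depend on $x$. Apply Lemma~\ref{leminv} and Theorem~\ref{thm1}.
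\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(b)}]
Take a multiple $K\geq40$ of $10$ with $\log20/\log K<\varepsilon$. In this proof, $C$ depends on $d$ and $\alpha$ only, and $C_K$ also on $K$.

\medskip\noindent
$\bullet$ \underline{Long edges.}
Let $F(z,r)$ be the event that some edge longer than $r/K^2$ has an endpoint in $B(z,3r)$. Put $s_y=r^{\alpha/2}(r+|y-z|)^{-\alpha}$ and $Y=\sum_ys_yV_y$. Every pair $y,y'$ that could form such an edge satisfies $|y-y'|^{-\alpha}\leq C_Ks_ys_{y'}$. Since $2/\delta<1$, we have $\EE[1\wedge sV_0]\leq C\beta s^{2/\delta}$ for all small $s$. Hence there is an $R$ such that, for $r\geq R$,
\[
\PP(F(z,r))\leq\EE[1\wedge C_KY^2]\leq C_K\sum_y\EE[1\wedge s_yV_y]
\leq C_K\beta\sum_y\frac{r^d}{(r+|y-z|)^{2d}}\leq C_K\beta=:p .
\]

\noindent
$\bullet$ \underline{Recursion.}
Let $r_0\in[R,KR)$ and $r_i=r_0K^i$. Call $(z,i)$ \emph{bad} if some path from $B(z,r_i)$ to the complement of $B(z,2r_i)$ has fewer than $(K/20)^i$ edges, all of length at most $r_{i-1}$. This event depends only on the graph inside $B(z,3r_i)$. Let $u_i$ be the supremum of its probability over $z$. Then $u_0=0$.

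Cover $B(z,2r_i)$ by $CK^d$ balls of radius $r_{i-1}$. Suppose that $(z,i)$ is bad and that $F(z,r_i)$ fails. Stop a witnessing path when it leaves $B(z,2r_i)$, so that its edges have length at most $r_{i-2}$. For $0\leq l<K/10$, let $z_l$ be the centre of a covering ball that contains the first vertex of the path outside $B(z,r_i+10\,l\,r_{i-1})$.

The balls $B(z_l,3r_{i-1})$ are disjoint, and the path runs from $B(z_l,r_{i-1})$ to the complement of $B(z_l,2r_{i-1})$ for every $l$. Since $K/10-1\geq K/20$, at least two of the pairs $(z_l,i-1)$ are bad. By independence,
\[
u_i\leq p+CK^{2d}u_{i-1}^2 .
\]
For $\beta$ small enough in terms of $d,\alpha,\varepsilon$, it follows that $u_i\leq2p$ for all $i$, and that $3p\leq\varepsilon$.

For large $|x|$, choose $r_0$ and $i$ such that $r_i=|x|/4$. With probability at least $1-3p$, the event $F(0,r_i)$ fails and $(0,i)$ is not bad. In that case every path from $B(0,|x|/4)$ to $B(x,|x|/4)$ has at least $(K/20)^i$ edges. By the choice of $K$, this exceeds $|x|^{1-\varepsilon}$ for large $|x|$.
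\end{proof}


\appendix

\section{Standard facts}
\label{App}

\paragraph{$\blacktriangleright$ Uniqueness.}
An irreducible stationary marked random connection model on $\R^d$ has at most one infinite component a.s.\ \cite{CL}. The graph $G$ is irreducible, because any two of its vertices within distance $1$ are adjacent with probability at least $\rho(1)>0$.

The same conclusion holds for stationary percolation on the pairs of $\Z^d$, provided that each edge has a positive conditional probability of being present, given all the others \cite{GKN}. This covers the model in Theorem~\ref{thm3}.

\paragraph{$\blacktriangleright$ Poisson processes.}
For the marking theorem, the Mecke formula and the Harris inequality we refer to \cite{LP}. The Mecke formula expresses the expected sum of a functional over $l$-tuples of distinct vertices as the $(\beta\nu)^{\otimes l}$-integral of its expectation with these vertices added.

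The Harris inequality says that decreasing events are positively correlated. It extends to events that decrease in both vertices and edges. To see this, first apply it to the independent edges given the vertices, and then to the resulting conditional probabilities.

\paragraph{$\blacktriangleright$ Site and bond percolation.}
On a locally finite graph, if site percolation with parameter $p$ has an infinite component, then so does bond percolation with parameter $p$ \cite{H}. On $G_\beta$, the first operation replaces $\beta$ by $p\beta$, and the second replaces $\rho$ by $p\rho$.

\paragraph{$\blacktriangleright$ Subadditivity.}
Let $\xi_{i,j}\geq0$, $0\leq i<j$, satisfy $\xi_{i,k}\leq\xi_{i,j}+\xi_{j,k}$ and $\EE[\xi_{0,1}]<\infty$. Suppose that this array is stationary and ergodic under the shift of both indices. Then $\xi_{0,n}/n$ converges to a constant a.s.\ and in $L^1$ \cite{K}.


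\end{document}
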